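\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\om{\omega}
\def\si{\sigma}
\def\su{\subseteq}
\def\sm{\setminus}
\def\res{{\upharpoonright}}
\def\poset{{\mathbb P}}
\def\nn{{\mathcal N}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\large Every Probability Space Can Be Purely Atomic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} Abstract \end{center}
\begin{quote}
We prove that ZF does not imply the existence of an atomless probability
space, even if one adds that countable unions of countable sets are
countable. This answers a question of Fremlin. No large cardinals are
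needed and no cardinals are collapsed: the model lies between a model of
ZFC and its extension by one Cohen real.
\end{quote}

\begin{center}
Introduction
\end{center}

We work in ZF and give the terms of measure theory their textbook meanings:
\begin{enumerate}
\item A $\si$-algebra on $X$ is a family $\Sigma$ of subsets of $X$ which
contains $X$ and is closed under complements and unions of $\om$-sequences.
\item A finite measure on $\Sigma$ is a map $\mu:\Sigma\to[0,\infty)$ with
$\mu(\bigcup_n E_n)=\sum_n\mu(E_n)$ for each disjoint sequence in $\Sigma$.
If $\mu(X)=1$, then $(X,\Sigma,\mu)$ is a probability space.
\item An atom is a set $E\in\Sigma$ of positive measure all of whose
measurable subsets have measure $0$ or $\mu(E)$.
\item The space is purely atomic if every set of positive measure includes
an atom. It is atomless if it has no atoms.
\end{enumerate}

\noindent Finite sets count as countable. The Borel subsets of $2^\om$ form
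the $\si$-algebra generated by the sets $[\si]=\{z\in2^\om:\si\su z\}$ for
$\si\in 2^{<\om}$. No choice is needed to see that a finite measure is
countably subadditive and continuous along monotone sequences. If a
probability space is not purely atomic, we get an atomless one by
restricting the measure and normalizing it. So all probability spaces are
purely atomic iff none is atomless.

Under countable choice, Lebesgue measure makes $[0,1]$ an atomless
probability space. Feferman and Levy 1963 \cite{fl} gave a model of ZF in
which the real line is a countable union of countable sets. There Lebesgue
measure is not countably additive (see Kanovei and Katz \cite{kk}), and no
Borel probability measure on $2^\om$ vanishes on points. This observation
does not dispose of $\si$-algebras which are not countably generated. In
fact a failure of choice can create atomless spaces, because an algebra with
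few sequences may be a $\si$-algebra for trivial reasons
(Proposition \ref{exotic}).

Fremlin \cite[Problem 563Z]{fremlin} asked whether it is relatively
consistent with ZF that every probability space is purely atomic.

From large cardinals there is a short argument, which we do not claim as
new. Starting with a proper class of strongly compact cardinals, Gitik 1980
\cite{gitik} built a model in which every set is obtained from countable
sets by iterating countable unions. By induction along this iteration, every
$\si$-algebra in his model is closed under arbitrary unions, and so is the
ideal of null sets of any measure. Hence almost every point lies in no null
set, and the least measurable set containing such a point is an atom. This
argument needs every aleph to have countable cofinality, a hypothesis of
large cardinal strength \cite{bs}.

We answer Fremlin's question from the consistency of ZF alone. Moreover,
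countable unions of countable sets need play no part in the answer.

\begin{quote}
{\bf Theorem \ref{main}.}
{\it If ZF is consistent, then so is ZF together with the statements that
every probability space is purely atomic and that every countable union of
countable sets is countable.

If $M$ is a countable transitive model of ZFC and $c$ is a Cohen real over
$M$, then both statements hold in a transitive model $\nn$ of ZF with
$M\su\nn\su M[c]$. It has the same alephs and cofinalities as $M$.}
\end{quote}

The proof uses a weak form of countable choice, in which one selects from
each set a sequence of its elements, but only up to finite changes. Together
with the statement about countable unions, this principle reduces the
problem to Borel measures on $2^\om$ (Lemma \ref{reduce}). Most of the work
is to obtain both principles in a model where every Borel probability
measure on $2^\om$ gives positive measure to some point.

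Two earlier techniques enter the construction. Miller \cite{long} uses
finite support permutations of infinite blocks of Cohen reals to obtain
sequences of Borel sets with no sequence of codes; see also \cite{ded},
where a Borel set is made invariant under a countable group acting on its
code. Lemma \ref{borel} is an argument of this kind. The intersection of the
models generated by the tails of a generic sequence has been studied by
Kanovei, Sabok and Zapletal \cite{ksz}, Larson and Zapletal \cite{lz}, and
Shani \cite{shani}. Our sets $R_j$ are the reals of such intersections, and
the proof of Lemma \ref{array}(1) adapts the proof that these intersections
satisfy dependent choice \cite[Section 3]{shani}. We assume only the basic
theory of forcing and ordinal definability, as in Jech \cite{jech}.

\begin{center}
Proof of Theorem \ref{main}.
\end{center}

Let $M$ be a countable transitive model of ZFC. Formulas interpreted in
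generic extensions of $M$ may use a predicate for $M$. Separation,
replacement, reflection and the forcing theorem hold for such formulas. A
real is an element of $2^\om$. Using bijections in $M$, we also regard as
reals the countable sequences of reals and the subsets of any set which is
countable in $M$.

\bigskip\noindent We use the following notation.
\begin{enumerate}
\item $I=\om\times\om$, and $H_j=j\times\om$ consists of the first $j$
columns of $I$.
\item For $A\su I$ in $M$, $\poset_A$ is the poset of finite partial
functions from $A\times\om$ to $2$. A family $y=(y_i:i\in A)$ of reals is
generic if it is given by a $\poset_A$-generic filter over $M$. The values
$y_i(n)$ are its digits.
\item For finite $J\su I$, $y_{-J}$ is the restriction of $y$ to $A\sm J$.
\item For generic $y$ with cofinite domain and $j<\om$,
$$R_j(y)=\bigcap\{2^\om\cap M[y_{-K}]\;:\;K\su I\sm H_j\mbox{ is finite}\}.$$
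\item For generic $y$ with domain $I$, $\Omega(y)$ is the set of families
obtained from $y$ by a finite support permutation of $I$ followed by a
change of finitely many digits.
\end{enumerate}

Thus a real is in $R_j(y)$ if it survives the deletion of any finite number
of Cohen reals outside the first $j$ columns. For example, the family of
first digits $(y_i(0):i\in A)$ is in $R_0(y)$.

Fix a generic $x$ with domain $I$. The poset $\poset_I$ is isomorphic to
Cohen forcing, so $M[x]$ can be any extension of $M$ by one Cohen real. Put
$$\Omega=\Omega(x),\qquad R_j=R_j(x),\qquad R=\bigcup_{j<\om}R_j.$$
Each $y\in\Omega$ is generic, agrees with $x$ at all but finitely many
$i\in I$, and satisfies $M[y]=M[x]$ and $\Omega(y)=\Omega$.

\begin{lemma}\label{basic}
Let $y$ be generic with cofinite domain.
\begin{enumerate}
\item $R_j(y)$ contains the reals of $M$ and is closed under pairing. For
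finite $J$ we have $R_j(y_{-J})\su R_j(y)\su R_{j+1}(y)$.
\item $x\res H_j\in R_j$.
\item Changing finitely many digits of $y$ does not change $R_j(y)$.
\item If $y\in\Omega$, then $\bigcup_jR_j(y)=R$.
\end{enumerate}
\end{lemma}
\proof
(1) and (2) are immediate from the definition. A change of finitely many
digits alters none of the models $M[y_{-K}]$, which gives (3). A finite
support permutation with support inside $H_j$ does not alter $M[y_{-K}]$
when $K$ is disjoint from $H_j$. So if $y\in\Omega$, then $R_j(y)=R_j$ for
all large $j$, which gives (4).
\qed

For $a,b\in M[x]$, say that $a$ is {\it $b$-definable} if it is definable in
$(M[x],\in,M)$ from $b$, $\Omega$, and parameters in $M$. By reflection
there is a class function $\Phi$, definable in this structure from $\Omega$,
such that the $b$-definable sets are exactly the values $\Phi(v,b)$ for
$v\in M$. Here $v$ codes a rank, a formula, and the parameters from $M$.

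Let $\nn$ consist of all $a\in M[x]$ such that each member of the transitive
closure of $\{a\}$ is $r$-definable for some $r\in R$.

\begin{lemma}\label{model}
$\nn$ is a transitive model of ZF, definable from $\Omega$, with
$M\su\nn\su M[x]$. It has the same alephs and cofinalities as $M$. Any
subset of $\nn$ which is $r$-definable for some $r\in R$ belongs to $\nn$.
\end{lemma}
\proof
Transitivity, the inclusions, and the last assertion follow from the
definition. By Lemma \ref{basic}(4), $R$ and hence $\nn$ are definable from
$\Omega$. Therefore each rank initial segment of $\nn$ belongs to $\nn$.
Since $R$ is closed under pairing, $\nn$ is closed under the G\"odel
operations. As for HOD \cite[Chapter 13]{jech}, it follows that $\nn$
satisfies ZF. Finally, $M$ and $M[x]$ have the same alephs and cofinalities,
and so does every model between them.
\qed

\begin{lemma}\label{homog}
Let $J\su I$ be finite and $b\in M[x_{-J}]$.
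\begin{enumerate}
\item Every $b$-definable real belongs to $M[x_{-J}]$.
\item If a $b$-definable set $Z$ meets $R_j$, then $Z$ meets $R_j(y)$ for
every $y\in\Omega$ with $y_{-J}=x_{-J}$.
\end{enumerate}
\end{lemma}
\proof
Put $W=M[x_{-J}]$. By the product lemma, the generic $y$ with domain $I$ and
$y_{-J}=x_{-J}$ correspond to the $\poset_J$-generic filters over $W$, and
$M[y]=W[y\res J]$. Let $\dot y\in W$ be the canonical name for $y$.

Suppose that $\psi(w)$ is a formula with parameters in $W$, and that for all
these $y$ the truth of $M[y]\models\psi(y)$ is unaffected by changing
finitely many digits of $y\res J$. If some $p\in\poset_J$ forces
$\psi(\dot y)$ over $W$, then so does the empty condition, because any
generic can be made to extend $p$ by such a change. Hence
$$M[x]\models\psi(x)\quad\mbox{ iff }\quad
W\models(\emptyset\Vdash\psi(\dot y)).\eqno(*)$$

For (1), take the definition of the real and replace the parameter $\Omega$
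by $\Omega(w)$. Let $\psi_n(w)$ say that the result defines a real whose
$n$th digit is $1$. Then $(*)$ applies to each $\psi_n$, and its right side
defines the real in $W$.

For (2), make the same replacement in the definition of $Z$, and let
$\psi(w)$ say that the result defines a set which meets $R_j(w)$. By Lemma
\ref{basic}(3), $(*)$ applies. So $M[y]\models\psi(y)$ for all the $y$
considered above. When $y\in\Omega$ we have $M[y]=M[x]$ and
$\Omega(y)=\Omega$, so the set defined is $Z$ itself.
\qed

\begin{lemma}\label{reals}
$2^\om\cap\nn=R$.
\end{lemma}
\proof
Clearly $R\su\nn$. Let $s$ be an $r$-definable real, where $r\in R_j$. For
every finite $K\su I\sm H_j$ we have $r\in M[x_{-K}]$, and so
$s\in M[x_{-K}]$ by Lemma \ref{homog}(1). Thus $s\in R_j$.
\qed

We can now deal with measures on the reals.

\begin{lemma}\label{borel}
In $\nn$, a finite Borel measure on $2^\om$ which vanishes on points is
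identically zero.
\end{lemma}
\proof
Let $\nu$ be such a measure. By Lemma \ref{reals} the family
$(\nu([\si]):\si\in2^{<\om})$ is coded by some $r\in R$.

Work in $\nn$. View a real $c$ as a sequence $(c^l:l<\om)$ of reals, and
define
$$U_l(c)=\bigcup\{[\si]:\si\su c^l\mbox{ and }\nu([\si])\leq2^{-l}\},
\qquad B(c)=\bigcap_{n<\om}\bigcup_{l\geq n}U_l(c).$$
The set $U_l(c)$ is either empty or equal to one of the sets $[\si]$ in its
definition. So $\nu(U_l(c))\leq2^{-l}$, and $B(c)$ is null. For each $j$ the
column $(x_{j,k}:k<\om)$ belongs to $\nn$. Therefore
$$B_j=\{z\in 2^\om: z\in B(x_{j,k})\mbox{ for all but finitely many }k\}$$
is a Borel null set of $\nn$.

Now work in $M[x]$. Replacing $x$ by any $y\in\Omega$ changes none of the
sets $B_j$. So the sequence $(B_j:j<\om)$ is $r$-definable and belongs to
$\nn$. It is enough to show that it covers $R$.

Given $z\in R$, take $j$ with $z,r\in R_j$. For every $k$, both $z$ and $r$
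lie in $W=M[x_{-\{(j,k)\}}]$, and $c=x_{j,k}$ is a Cohen real over $W$. Since
$\nu(\{z\})=0$, for each $l$ there is a $\si\su z$ with
$\nu([\si])\leq2^{-l}$. A condition mentions only finitely many of the
$c^l$, so for any sufficiently large $l$ it can be extended to force that
$c^l$ begins with such a $\si$. The resulting dense sets are defined from
$z$ and $r$, so they belong to $W$. Hence $z\in B(x_{j,k})$ for every $k$,
and $z\in B_j$.
\qed

{\bf Remark.} The same construction with $2^{-|\si|}$ in place of
$\nu([\si])$ shows that in $\nn$ the space $2^\om$ is a countable union of
sets of Lebesgue outer measure zero.

\bigskip

We turn to the choice principles which hold in $\nn$. The next lemma says
that a member of a definable set of reals can be found without using a
prescribed finite set of Cohen reals. The cost is one extra column, however
large the finite set is.

\begin{lemma}\label{push}
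Suppose that $r\in R_m$, that $Z\su2^\om$ is $r$-definable, and that $Z$
meets $R_j$, where $j\geq m$. Then $Z$ meets $R_{j+1}(x_{-J})$ for every
finite $J\su I\sm H_m$.
\end{lemma}
\proof
Let $F=J\cap H_j$. Choose $F'\su\{j\}\times\om$ disjoint from $J$ with
$|F'|=|F|$. Let $\pi$ be an involution of $I$ which exchanges $F$ with $F'$
and fixes all other points, and put $y_i=x_{\pi(i)}$. Then $y\in\Omega$, and
$y$ agrees with $x$ outside $F\cup F'$. As $F\cup F'$ is disjoint from
$H_m$, we have $r\in M[x_{-(F\cup F')}]$. By Lemma \ref{homog}(2) there is
an $s\in Z\cap R_j(y)$.

Let $K\su I\sm H_{j+1}$ be finite. The set
$$K'=\pi(J\cup K)=F'\cup(J\sm F)\cup K$$
is disjoint from $H_j$. Hence
$$s\in M[y_{-K'}]=M[x_{-(J\cup K)}].$$
Since $K$ was arbitrary, $s\in R_{j+1}(x_{-J})$.
\qed

Both choice principles will be derived from the following lemma. The array
it produces need not belong to $\nn$.

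\begin{lemma}\label{array}
Let $(Y_n:n<\om)\in\nn$ be a sequence of nonempty sets. There are $m<\om$,
$r\in R_m$, and an array $a=(a_{n,k}:n,k<\om)\in M[x]$ with $a_{n,k}\in Y_n$
such that:
\begin{enumerate}
\item For each $n$, the sequence $(a_{n,k}:k<\om)$ belongs to $\nn$.
\item For each finite $K\su I\sm H_m$ there are $l<\om$ and $b\in M[x_{-K}]$
such that $(a_{n,k}:n<\om,\;k\geq l)$ is $b$-definable.
\item The set $[a]$ is $r$-definable, where $[a]$ consists of all arrays
$a'\in M[x]$ with $a'_{n,k}\in Y_n$ and
$$\exists l\;\forall k\geq l\;\forall n\;\;a'_{n,k}=a_{n,k}.$$
\end{enumerate}
\end{lemma}
\proof
Choose $m\geq1$ and $r\in R_m$ such that $(Y_n:n<\om)$ is $r$-definable. By
Lemma \ref{basic} we may assume that $r$ also codes $x\res H_m$. Fix the
following objects in $M$:
\begin{enumerate}
\item[(a)] an increasing sequence $(J_k:k<\om)$ of finite sets with union
$I\sm H_m$;
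\item[(b)] a well-ordering of a rank initial segment $P$ of $M$, so large
that every $Y_n$ contains some $\Phi(v,s)$ with $v\in P$ and $s\in R$;
\item[(c)] a well-ordering of the set of all nice $\poset_A$-names for
reals, where $A$ ranges over the cofinite subsets of $I$.
\end{enumerate}
Let $v_n$ be the least element of $P$ for which
$$Z_n=\{s\in R:\Phi(v_n,s)\in Y_n\}$$
is nonempty. The sequence $((v_n,Z_n):n<\om)$ is $r$-definable.

Suppose that $y\in M[x]$ is generic with cofinite domain $A$ and that $Z_n$
meets some $R_j(y)$. Take the least such $j$, and let $S(n,y)$ be the member
of $Z_n\cap R_j(y)$ which is the value under $y$ of the least possible nice
$\poset_A$-name. This defines an $r$-definable partial function $S$. Put
$$s_{n,k}=S(n,x_{-J_k}),\qquad a_{n,k}=\Phi(v_n,s_{n,k}).$$
By Lemma \ref{push} these are defined for all $n$ and $k$, and
$a_{n,k}\in Y_n$.

We first prove (2). Given $K$, take $l$ with $K\su J_l$ and let
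$b=(r,x_{-K})$. Then $b\in M[x_{-K}]$. For $k\geq l$ the family $x_{-J_k}$
is a restriction of $x_{-K}$. Hence $(s_{n,k}:n<\om,\;k\geq l)$ is
$b$-definable, and so is the corresponding part of $a$.

For (1), fix $n$ and choose $j\geq m$ such that $Z_n$ meets $R_j$. By Lemma
\ref{push}, Lemma \ref{basic}(1), and the minimality in the definition of
$S$,
$$s_{n,k}\in R_{j+1}(x_{-J_k})\su R_{j+1}\quad\mbox{ for every }k.$$
Let $K\su I\sm H_{j+1}$ be finite. By the previous paragraph and Lemma
\ref{homog}(1), some final segment of $(s_{n,k}:k<\om)$ lies in $M[x_{-K}]$.
Each of the finitely many remaining terms lies there too, being in
$R_{j+1}$. So the whole sequence is in $M[x_{-K}]$. As $K$ was arbitrary,
$(s_{n,k}:k<\om)\in R_{j+1}$. The sequence $(a_{n,k}:k<\om)$ is definable
from this real, $\Omega$, and $v_n\in M$, so it belongs to $\nn$ by Lemma
\ref{model}.

For (3), suppose that $y\in\Omega$ and $y\res H_m=x\res H_m$. Then $y$
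differs from $x$ only on a finite subset of $I\sm H_m$, so
$y_{-J_k}=x_{-J_k}$ for all large $k$. It follows that an array $a'$ with
$a'_{n,k}\in Y_n$ is in $[a]$ iff there is such a $y$ for which
$$\exists l\;\forall k\geq l\;\forall n\;\;
a'_{n,k}=\Phi(v_n,S(n,y_{-J_k})).$$
Since $r$ codes $x\res H_m$, this shows that $[a]$ is $r$-definable.
\qed

By a {\it tail from} $Y$ we mean an equivalence class of $Y^\om$ under
agreement at all but finitely many places. {\it Tail choice} is the
statement that for every sequence $(Y_n:n<\om)$ of nonempty sets there is a
sequence $(T_n:n<\om)$ such that each $T_n$ is a tail from $Y_n$.

\begin{lemma}\label{tail}
Tail choice holds in $\nn$.
\end{lemma}
\proof
Given $(Y_n:n<\om)$, take $r$ and $a$ from Lemma \ref{array} and put
$$T_n=\{t\in Y_n^\om\cap\nn: t(k)=a_{n,k}
\mbox{ for all but finitely many }k\}.$$
By part (3) of that lemma, $(T_n:n<\om)$ is $r$-definable, so it is in
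$\nn$. By part (1), each $T_n$ is nonempty, so in $\nn$ it is a tail from
$Y_n$.
\qed

\begin{lemma}\label{union}
In $\nn$, every countable union of countable sets is countable.
\end{lemma}
\proof
In $\nn$, let $(C_n:n<\om)$ be a sequence of nonempty countable sets with
union $C$, and let $Y_n$ be the set of surjections from $\om$ onto $C_n$.
Take $m$, $r$ and $a$ from Lemma \ref{array}.

Work in $M[x]$. For $n<\om$ and $u\in C_n$ define
$$f_{n,u}(k)=\min\{i:a_{n,k}(i)=u\}.$$
There are countably many of these functions, so one $f\in\om^\om$ eventually
dominates each of them. Cohen forcing adds no dominating real, so there is
an $h\in\om^\om\cap M$ with $f(k)<h(k)$ for infinitely many $k$. Put
$$D=\{(n,k,i)\in\om^3:n\leq k\mbox{ and }i<h(k)\},\qquad
g(n,k,i)=a_{n,k}(i).$$
Then $D\in M$, and $g:D\to C$ takes every value in $C$ infinitely often.
Only finitely many members of $D$ have any given middle coordinate. We will
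show that $g\in\nn$, which proves the lemma. Let
$$E=\{(d,d')\in D\times D:g(d)=g(d')\}.$$

\medskip\noindent{\bf Claim.} $E\in R_m$.

\medskip
Let $K\su I\sm H_m$ be finite. By Lemma \ref{array}(2) there are
$b\in M[x_{-K}]$ and a cofinite $D'\su D$ such that $g\res D'$ is
$b$-definable. For each $d\in D\sm D'$ pick $d^*\in D'$ with $g(d^*)=g(d)$.
The finite map $d\mapsto d^*$ belongs to $M$. So $g$ is $b$-definable, and
hence so is $E$. By Lemma \ref{homog}(1), $E\in M[x_{-K}]$. The Claim
follows.

\medskip
For $a'\in[a]$ define $g_{a'}:D\to C$ by $g_{a'}(n,k,i)=a'_{n,k}(i)$. This
function agrees with $g$ on a cofinite set, while every $E$-class is
infinite. Therefore $g(d)=u$ iff for some $a'\in[a]$ the function $g_{a'}$
takes the value $u$ infinitely often on the $E$-class of $d$. By Lemma
\ref{array}(3), $g$ is $(r,E)$-definable. The pair $(r,E)$ is in $R_m$, so
$g\in\nn$.
\qed

It remains to pass from $2^\om$ to arbitrary spaces. This step is a theorem
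of ZF.

\begin{lemma}\label{reduce}
Assume that
\begin{enumerate}
\item every finite Borel measure on $2^\om$ which vanishes on points is zero,
\item tail choice holds, and
\item every countable union of countable sets is countable.
\end{enumerate}
Then every probability space is purely atomic.
\end{lemma}
\proof
Otherwise there is an atomless probability space $(X,\Sigma,\mu)$. A
disjoint family in $\Sigma$ has at most $1/\varepsilon$ members of measure
at least $\varepsilon$. So by (3), every disjoint family of sets of positive
measure is countable.

Call $f:X\to2^\om$ a random variable if the preimage of each $[\si]$, and
hence of each Borel set, is in $\Sigma$. Its fibers are the sets
$f^{-1}\{z\}$.

\medskip\noindent{\bf Claim 1.} The fibers of positive measure of a random
variable $f$ cover almost all of $X$.

\medskip
The set $A=\{z:\mu(f^{-1}\{z\})>0\}$ is countable. The formula
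$\nu(B)=\mu(f^{-1}(B\sm A))$ defines a finite Borel measure which vanishes
on points. By (1) it is zero, which proves Claim 1.

\medskip
In particular, $f$ has a fiber of largest measure. Call this measure
$\|f\|$; it is positive. Let $t$ be the infimum of $\|f\|$ over all random
variables $f$.

\medskip\noindent{\bf Claim 2.} There is a random variable $g$ with
$\|g\|=t$.

\medskip
Let $Y_n$ be the set of random variables with $\|f\|\leq t+2^{-n}$, and let
$(T_n:n<\om)$ be given by tail choice. For $p,q\in X$ define
$$p\sim_nq\quad\mbox{ iff }\quad
f_k(p)=f_k(q)\mbox{ for all but finitely many }k,$$
where $(f_k:k<\om)\in T_n$. This equivalence relation does not depend on
which member of $T_n$ is used. Let $Q_n$ be the set of $\sim_n$-classes
which are measurable and have positive measure. The sequence $(Q_n:n<\om)$
has been defined with no further choices.

Fix $n$ and one sequence $(f_k:k<\om)\in T_n$. The $\sim_n$-class of $p$ is
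the increasing union
$$\bigcup_{l<\om}\;\bigcap_{k\geq l}f_k^{-1}\{f_k(p)\}.$$
So it is measurable, with measure at most $t+2^{-n}$. The map
$p\mapsto(f_k(p):k<\om)$ is a random variable, and each of its fibers is
included in a $\sim_n$-class. By Claim 1, the countable family $Q_n$ covers
almost all of $X$.

By (3) we can list $\bigcup_nQ_n$ as $\{E_i:i<\om\}$. Define a random
variable $g$ by $g(p)(i)=1$ iff $p\in E_i$. For every $n$, a fiber of $g$ of
positive measure meets a member of $Q_n$, and is therefore included in it.
Hence $\|g\|\leq t+2^{-n}$ for all $n$, which proves Claim 2.

\medskip
Thus $t>0$, and $g$ has finitely many fibers $F_0,\ldots,F_l$ of measure
$t$. None of them is an atom, so there are measurable $F_i'\su F_i$ with
$0<\mu(F_i')<t$. Let $g'(p)$ be $g(p)$ preceded by one more digit, which
records whether $p\in F_0'\cup\cdots\cup F_l'$. Every fiber of $g'$ has
measure less than $t$. Since $\|g'\|$ is the measure of one of them,
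$\|g'\|<t$. This contradicts the definition of $t$.
\qed

\begin{theorem}\label{main}
If ZF is consistent, then so is ZF together with the statements that every
probability space is purely atomic and that every countable union of
countable sets is countable.

If $M$ is a countable transitive model of ZFC and $c$ is a Cohen real over
$M$, then both statements hold in a transitive model $\nn$ of ZF with
$M\su\nn\su M[c]$. It has the same alephs and cofinalities as $M$.
\end{theorem}
\proof
Take $x$ with $M[x]=M[c]$, and let $\nn$ be the model of Lemma \ref{model}.
By Lemmas \ref{borel}, \ref{tail} and \ref{union}, it satisfies the three
hypotheses of Lemma \ref{reduce}. This gives the second assertion. The first
follows in the usual way, by applying the construction to models of finite
fragments of ZFC and using G\"odel's theorem that ZFC is consistent if ZF
is.
\qed

\begin{center}
Decomposition into atoms
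\end{center}

Without choice, it is not automatic that a purely atomic space can be cut
into a sequence of atoms. In our model it can.

\begin{cor}\label{decomp}
In $\nn$, every probability space has a countable disjoint family of atoms
whose union has measure one.
\end{cor}
\proof
Call two atoms equivalent if their symmetric difference is null.
Inequivalent atoms have null intersection, so only finitely many classes
consist of atoms of measure at least $\varepsilon$. By Lemma \ref{union} we
can list the classes as $(Y_n:n<\om)$, with repetitions allowed. Use Lemma
\ref{tail} to obtain tails $T_n$ from $Y_n$, and put
$$E_n=\bigcup_{l<\om}\bigcap_{k\geq l}A_k,\quad\mbox{ where }
(A_k:k<\om)\in T_n.$$
This set depends only on $T_n$. It differs from $A_0$ by a null set, so
$E_n\in Y_n$. The complement of $\bigcup_nE_n$ includes no atom, so it is
null by Theorem \ref{main}. Those sets $E_n\sm\bigcup_{i<n}E_i$ which are
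not null form the required family.
\qed

{\bf Remark.} Atoms cannot be replaced by points here. If $\kappa$ has
uncountable cofinality, then the bounded subsets of $\kappa$ and their
complements form a $\si$-algebra, which carries a two-valued probability
measure vanishing on points. So if every probability measure is a countable
sum of point masses, then every uncountable aleph is singular. Busche and
Schindler \cite{bs} show that in that case the axiom of determinacy holds in
the $L({\mathbb R})$ of a forcing extension of HOD.

\begin{center}
Atomless spaces from failures of choice
\end{center}

The statement that all probability spaces are purely atomic contradicts
countable choice. It also implies a fragment of countable choice, by the
following example, which may well be folklore.

\begin{prop}\label{exotic}
(ZF) Suppose that $A$ is infinite but there is no one-to-one
$\om$-sequence of finite subsets of $A$. Then there is an atomless
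probability space.
\end{prop}
\proof
Let $\Sigma$ be the algebra of subsets of $2^A$ which depend on finitely
many coordinates, and let $\mu$ be the finitely additive coin-tossing
measure. Each $E\in\Sigma$ has a least finite set $s(E)$ of coordinates on
which it depends. For any sequence $(E_n:n<\om)$ in $\Sigma$, the hypothesis
implies that $\{s(E_n):n<\om\}$ is finite. So the sequence lies in a finite
subalgebra. It follows that $\Sigma$ is a $\si$-algebra and that $\mu$ is
countably additive. Any coordinate outside $s(E)$ splits $E$ into two sets
of equal measure, so there are no atoms.
\qed

\begin{cor}
In $\nn$, every infinite set has a countably infinite subset.
\end{cor}
\proof
By Theorem \ref{main} and Proposition \ref{exotic}, an infinite set has a
one-to-one sequence of finite subsets. Their union is infinite, and it is
countable by Lemma \ref{union}.
\qed

So these two familiar consequences of countable choice, even taken together,
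do not yield an atomless probability space. We leave open the corresponding
problem for the principles which are normally used to produce finitely
additive measures.

\begin{question}
Does the Boolean prime ideal theorem, or the Hahn--Banach theorem, imply in
ZF that there is an atomless probability space?
\end{question}

\end{document}
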